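\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exend}{\hfill$\Diamond$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Cutoff for recombination with interaction]
{The recombination equation with \\[2mm] Ising interaction and its cutoff}
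\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  When recombination is biased by an Ising energy, one obtains a nonlinear
  dynamics whose equilibria are Gibbs measures. Caputo, Labb\'e and Lacoin
  conjectured that it has a cutoff at high temperature. We prove this for
  arbitrary weak couplings and non-degenerate marginals, for both the block
  and the single-site version, in discrete and in continuous time. For the
  block version, the cutoff time does not depend on the interaction, and we
  determine the profile for every initial condition. The proofs perturb
  the triangular structure that free recombination has over the lattice
  of partitions.
\end{abstract}

\maketitle

\section{Introduction}

In a large and randomly mating population, recombination wears down the
associations between the letters at different sites of a sequence, while
the letter frequencies at each site stay fixed. We are interested in the
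time this takes when the letters interact, so that some associations
survive in equilibrium.

The mechanism is easy to describe. An individual is a word $\sigma$ of $n$
letters from $\{0,1\}$, with energy
$H(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j$, and a population is a
probability vector $p$ on such words. Two individuals meet and exchange
their letters at a random set of sites, which produces words $\tau$ and
$\tau'$. The chance of an outcome is proportional to
$\ee^{H(\tau)+H(\tau')}$. In the \emph{block dynamics}, any set of sites
may be exchanged. In the \emph{single-site dynamics}, also called nonlinear
Glauber dynamics, only one randomly chosen site is on offer. Let $p\circ p'$
be the law of $\tau$ when the parents are drawn independently from $p$ and
$p'$. The population then evolves by
\begin{equation}\label{eq:dyn}
   p_{t+1} \,=\, p_t\circ p_t \qquad\text{or}\qquad
   \dot p_t \,=\, p_t\circ p_t-p_t \, ,
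\end{equation}
in discrete or continuous time. These models are due to Caputo and Sinclair
\cite{CS18,CS24}.

The free case, $J=0$, is classical. Bennett \cite{Ben} and Dawson \cite{Daw}
found correlation functions that linearise the dynamics. Baake, Baake and
Salamat \cite{BBS} expanded the solution over the lattice of partitions of
the sites. They showed that marginalisation renders the system triangular,
with decay rates that add up over the parts, and that the expansion
describes a partitioning process backward in time. Bounds on the mixing time
go back to Rabani, Rabinovich and Sinclair \cite{RRS}. For the free block
dynamics, Caputo, Labb\'e and Lacoin \cite{CLL} proved a \emph{cutoff}, which
means that the worst distance to equilibrium drops from near $1$ to near $0$
within a comparatively short window. They also computed the shape of the
drop for the monochromatic initial condition. Kim and Seo \cite{KS} extended
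this to general alphabets and marginals, while Zhao \cite{Zhao} showed that
cutoff can fail for other laws of the exchanged set.

With interaction, much less is known. If $\max_i\sum_j|J_{ij}|$ is small,
the two dynamics mix in times $O(\log n)$ and $O(n\log n)$, respectively
\cite[Thms.~1.2 and 1.3]{CS24}; see \cite{ACCMS} for a recent coupling
approach and for hard constraints. These bounds leave the leading constants
undetermined. In view of the work of Lubetzky and Sly \cite{LS} on the linear
Glauber dynamics, it was conjectured in \cite[Sec.~1.3]{CLL} that the
nonlinear dynamics also has a cutoff at high temperature. As far as we know,
this has remained open. Recent results on cutoff, such as \cite{PS,YS},
concern Markov semigroups and do not apply to Eq.~\eqref{eq:dyn}.

We prove the conjecture for both dynamics. The couplings may have any signs
and live on any graph, as long as $\max_i\sum_j|J_{ij}|$ is small. As in
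\cite{CLL,KS}, the marginals are bounded away from $0$ and $1$. The block
dynamics has its cutoff at time $\log_2 n$ in discrete time and $2\log n$ in
continuous time, with a bounded window (Corollary~\ref{coro:block}). Beyond
that, we express the distance to equilibrium, for \emph{every} initial
condition, by a Gaussian formula that involves only two covariance matrices
(Theorem~\ref{thm:profile}). The single-site dynamics has a cutoff with a
window of order $n$, at a time that does depend on the interaction
(Theorem~\ref{thm:site}).

Our starting point is the structure found in \cite{BBS}. Interaction
destroys marginalisation consistency, and with it the triangular form.
However, the separation between the decay rates of single sites and of
larger sets survives, uniformly in $n$. All higher correlations are therefore
quickly determined by the single-site ones. For the block dynamics, this
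means that an individual, given its pedigree and the types of its
ancestors, is almost in a Gibbs state.

Several other ideas are borrowed. Conditioning on the ancestors is taken
from \cite{CLL}. A high-temperature expansion of the collision, in a
different form, occurs in \cite{CS24}; ours rests on \cite{KP}. The Gaussian
comparison follows Le Cam \cite{LeCam}. For the single-site dynamics, we
adapt the one-particle subspace of Minlos \cite{Min} and the gradient bounds
of Bakry and \'Emery \cite{BE}. We also use the principle, known from
\cite{FIL} in the Gaussian setting, that a Poincar\'e inequality accelerates
the decay of the Fisher information once the means are right.

Sections~\ref{sec:prelim} and \ref{sec:model} provide the tools and the
model. The block dynamics occupies Sections~\ref{sec:collision} to
\ref{sec:profile}, where we pass from one collision to the pedigree and then
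to the profile. The single-site dynamics is treated in
Sections~\ref{sec:slow} and \ref{sec:site}. Section~\ref{sec:comments}
discusses the assumptions, and the Appendix contains the facts on cluster
expansions that we need.

\section{Partitions, cumulants and Gibbs measures}\label{sec:prelim}

Put $S=\{1,\dots,n\}$ and $X=\{0,1\}^S$. For $\sigma\in X$, we write
$\sigma^i$ for the word flipped at $i$, and $\sigma_{-i}$ for the letters
outside $i$. For a function $f$ on $X$, let
\[
  \nabla_i f(\sigma)=f(\sigma^i)-f(\sigma), \qquad
  \partial_i f=f|_{\sigma_i=1}-f|_{\sigma_i=0}, \qquad
  \partial f=(\partial_i f)_{i\in S} ,
\]
so that $\nabla_i=(1-2\sigma_i)\partial_i$. The Euclidean norm is $|\cdot|$.
The maximum norm of a vector and the row sum norm of a matrix are both
denoted by $\|\cdot\|_\infty$. For symmetric matrices, the latter dominates
the Euclidean operator norm. Finally,
$\|\nu-\nu'\|_\TV=\sup_E|\nu(E)-\nu'(E)|$.

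A \emph{weight} is a vector $r\in[1,\infty)^S$, where a number stands for a
constant vector, and $r^A=\prod_{i\in A}r_i$. For a function $w$ on subsets
of $S$ with values in a normed space, we set
\[
   [w]_r \,=\, \max_{i\in S}\,\sum_{A\ni i}\|w(A)\|\,r^A .
\]

Sums over partitions are conveniently handled in
$\AAA=\mathbb{C}[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, which has the basis
$z_A=\prod_{i\in A}z_i$. It is a commutative Banach algebra for each of the
norms $\|\sum_A f_Az_A\|_r=\sum_A|f_A|\,r^A$. Elements without constant term
are nilpotent. For a complex measure $\nu$ on $X$ of total mass $1$, we may
thus define $a$ and $c$ by
\begin{equation}\label{eq:gen}
   M_\nu(z) \,:=\, \nu\Bigl(\prod_{i}(1+z_i\sigma_i)\Bigr)
   \,=\, \exp\Bigl(\sum_i a_iz_i+\sum_{|A|\ge2}c(A)\,z_A\Bigr).
\end{equation}
The $a_i=\nu(\sigma_i)$ are the \emph{marginals}. The $c(A)$, always with
$|A|\ge2$, are the \emph{cumulants}; they arise from the moments by M\"obius
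inversion on the lattice of partitions of $A$. The map $\nu\mapsto(a,c)$ is
a polynomial bijection. Its inverse is
\begin{equation}\label{eq:expand}
   \nu \,=\, \sum_{\cA}\,\prod_{A\in\cA}c(A)\,
   \bigotimes_{i\in\bigcup\cA}\bigl(\Ber(1)-\Ber(0)\bigr)\otimes
   \bigotimes_{i\notin\bigcup\cA}\Ber(a_i),
\end{equation}
as both sides have the same generating function. Here, $\Ber(x)$ gives mass
$x$ to $1$ and mass $1-x$ to $0$, and $\cA$ runs through the families of
disjoint sets of size at least $2$. These are the partitions of $S$ with
their singletons removed.

Let $J$ be a real symmetric matrix with zero diagonal, and put
\[
    \delta \,:=\, \|J\|_\infty \,=\, \max_i\sum_j|J_{ij}| .
\]
The Gibbs measures, proportional to $\ee^{H(\sigma)+h\cdot\sigma}$, form an
exponential family. Hence the map from $h\in\RR^S$ to the marginals
$a\in(0,1)^S$ is an analytic diffeomorphism. We denote the measure with
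marginals $a$ by $\mu_a$, its field by $h(a)$, and its covariance matrix by
$V_a$. Then, $V_a^{-1}$ is the Jacobian of $h(a)$. In terms of the spins
$s_i=2\sigma_i-1$, we have the Ising model with couplings $J_{ij}/4$.

If the Dobrushin matrix of a measure $\mu$ has spectral radius $\alpha<1$,
then $(1-\alpha)\Var_\mu f\le\sum_i\mu(\Var_\mu(f\,|\,\sigma_{-i}))$; see
\cite[Thm.~2.1]{Wu}. In our case, $\alpha\le\delta/4$. For $\delta\le1$, we
thus have
\begin{equation}\label{eq:poincare}
   \Var_{\mu_a}f \,\le\, \mu_a\bigl(|\partial f|^2\bigr).
\end{equation}
If a probability measure $\nu$ has density $f$ with respect to $\mu_a$, the
Hellinger bound now gives
\begin{equation}\label{eq:hellinger}
   \|\nu-\mu_a\|_\TV^2 \,\le\, 1-\mu_a\bigl(\sqrt f\,\bigr)^2
   \,\le\, \mu_a\bigl(|\partial\sqrt f\,|^2\bigr).
\end{equation}

\section{The recombination equation with interaction}\label{sec:model}

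Given $\sigma,\sigma'\in X$ and $A\subseteq S$, let $\tau$ agree with
$\sigma'$ on $A$ and with $\sigma$ elsewhere, and let
$\tau'=\sigma+\sigma'-\tau$. In the block dynamics, $A$ is chosen among all
subsets of $S$, with probability proportional to $\ee^{H(\tau)+H(\tau')}$.
In the single-site dynamics, a site $i$ is drawn uniformly, and the same rule
decides between $A=\varnothing$ and $A=\{i\}$. In both cases, $p\circ p'$ is
the law of $\tau$ when $(\sigma,\sigma')$ has law $p\otimes p'$. This product
extends bilinearly to complex measures.

Since $\tau+\tau'=\sigma+\sigma'$, linear terms in $H$ have no effect. The
exchange is thus reversible for every $\mu_a\otimes\mu_a$, and
$\mu_a\circ\mu_a=\mu_a$. Moreover, $\tau$ and $\tau'$ have the same law when
$p=p'$, so Eq.~\eqref{eq:dyn} conserves the marginals. Consequently,
\[
   d_n(t) \,:=\, \max\bigl\{\|p_t-\mu_a\|_\TV \bigm|
   p_0 \text{ has marginals } a\bigr\}
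\]
is non-increasing in $t$. For a sequence of models, where $J$ and $a$ depend
on $n$, we speak of \emph{cutoff at $t_n$ with window $w_n=o(t_n)$} if
\[
   \lim_{\lambda\to\infty}\liminf_{n\to\infty}d_n(t_n-\lambda w_n)=1
   \quad\text{and}\quad
   \lim_{\lambda\to\infty}\limsup_{n\to\infty}d_n(t_n+\lambda w_n)=0 .
\]
Discrete times are rounded down. We fix $\eps\in(0,\frac12]$ and assume that
the marginals of $p_0$ lie in $[\eps,1-\eps]$. The letter $C$ denotes
positive constants that depend at most on $\eps$.

Let us look at the block collision more closely. Put
$D=\{i\mid\sigma_i\ne\sigma'_i\}$. Outside $D$, the word $\tau$ agrees with
both parents. On $D$, one has $\tau'=1-\tau$, and the spins $s_i=2\tau_i-1$
have a law proportional to
\begin{equation}\label{eq:fold}
    \exp\Bigl(\tfrac12\sum_{i<j,\; i,j\in D}J_{ij}s_is_j\Bigr).
\end{equation}
In particular, the block product is commutative. If $p,p'$ have the
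coordinates $(a,c)$ and $(a',c')$, then $p\circ p'$ has the marginals
$\bar a=(a+a')/2$, and its cumulants are given by a polynomial map
$F_J(a,a',c,c')$. For $J=0$, one has
$M_{p\circ p'}(z)=M_p(z/2)M_{p'}(z/2)$, and hence
\begin{equation}\label{eq:free}
   F_0(a,a',c,c')(A) \,=\, 2^{-|A|}\bigl(c(A)+c'(A)\bigr).
\end{equation}
This is the linear structure behind the free solution, with $2^{1-|A|}$ the
probability that $A$ survives one step of the partitioning process.

\section{Block dynamics: One collision}\label{sec:collision}

The factor $2^{-|A|}$ in Eq.~\eqref{eq:free} improves the weight. We spend
part of this gain on a cluster expansion.

\begin{prop}\label{prop:perturb}
  There is an absolute constant\/ $\delta_0\in(0,1)$ with the following
  property. Let\/ $\delta\le\delta_0$, let\/ $r$ be a weight, and let\/
  $a,a',c,c'$ be complex, with\/ $r_i|a_i|,r_i|a'_i|\le4$ for all\/ $i$ and\/
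  $[c]_r,[c']_r\le0.04$. Then,
  $[F_J(a,a',c,c')-F_0(a,a',c,c')]_{3r/2}\le10^{-4}$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:cluster} of the Appendix and its notation, with
$b=1.1$. Put $L=400$, and choose $\delta_0$ such that
$8L^2\delta_0\le10^{-6}$.

First, we fix the parents. Let $u=(\sigma+\sigma')/2$. For $i\in D$, one has
$1+z_i\tau_i=(1+z_i/2)(1+z_is_i/2)$. By Eq.~\eqref{eq:fold}, the conditional
mean of $\prod_i(1+z_i\tau_i)$ is therefore
$\prod_i(1+z_iu_i)\,Z_D(z)/Z_D(0)$, where
\[
   Z_D(z) \,=\, \Bigl\langle\,\prod_{i\in D}\bigl(1+\tfrac12z_is_i\bigr)
   \prod_{i<j,\; i,j\in D}\ee^{J_{ij}s_is_j/2}\Bigr\rangle
\]
and $\langle\cdot\rangle$ is the uniform average over the spins. Expanding
the second product into graphs gives $Z_D(z)=\Xi_D(w_z)$ with
\[
   w_z(B) \,=\, \sum_{\mathsf{g}}\Bigl\langle\,\prod_{i\in B}
   \bigl(1+\tfrac12z_is_i\bigr)\prod_{\{i,j\}\in\mathsf{g}}
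   \bigl(\ee^{J_{ij}s_is_j/2}-1\bigr)\Bigr\rangle , \qquad |B|\ge2,
\]
where $\mathsf{g}$ runs through the connected graphs on $B$. We equip $\AAA$
with $\|\cdot\|_1$, so that
$\|w_z(B)\|_1\le(3/2)^{|B|}\sum_{\mathsf g}\prod_{\{i,j\}\in\mathsf g}|J_{ij}|$.
Part (2) of Lemma~\ref{lem:cluster} gives
$[w_z]_{bL}\le(\frac32b^2L)^2\delta\le4L^2\delta$. By part (1),
$Z_D(z)=\exp\sum_{B\subseteq D}\varPhi_z(B)$, where $\varPhi_z$ does not
depend on $D$ and $[\varPhi_z]_L\le4L^2\delta$. Now,
$f(B):=\exp(\varPhi_z(B)-\varPhi_0(B))-1$ has no constant term and only
involves the $z_i$ with $i\in B$. It satisfies
\[
   [f]_L\le8L^2\delta\le10^{-6} \qquad\text{and}\qquad
   \frac{Z_D(z)}{Z_D(0)}=\prod_B\bigl(1+f(B)\,\mathbf 1_{\{B\subseteq D\}}\bigr).
\]

Next, we average over the parents. For complex $\lambda$ with
$|\lambda|\le10^4$, put
\[
   M^\lambda \,=\, \prod_i(1-\bar a_iz_i)\cdot(p\otimes p')
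   \Bigl(\prod_i(1+z_iu_i)\prod_B
   \bigl(1+\lambda f(B)\,\mathbf 1_{\{B\subseteq D\}}\bigr)\Bigr).
\]
Let $F^\lambda(A)$, for $|A|\ge2$, be the coefficient of $z_A$ in
$\log M^\lambda$. It is a polynomial in $\lambda$, with $F^0=F_0$ and
$F^1=F_J$. We insert Eq.~\eqref{eq:expand} for $p$ and $p'$, and expand the
last product into a sum over families $\cG$ of sets. This writes $M^\lambda$
as the sum, over all triples $(\cA,\cA',\cG)$, of
\begin{equation}\label{eq:term}
   \prod_{A\in\cA}c(A)\prod_{A\in\cA'}c'(A)\prod_{B\in\cG}\lambda f(B)
   \,\prod_{i\in S}g_i \, ,
\end{equation}
where $g_i$ comes from the integration over $(\sigma_i,\sigma'_i)$. Let
$k_i\in\{0,1,2\}$ count how many of the families $\cA,\cA'$ cover $i$. If
$i\notin\bigcup\cG$, then $g_i$ equals $1$, $z_i/2$ or $0$ for $k_i=0$, $1$
or $2$. If $i\in\bigcup\cG$, then $g_i$ is $1+(\frac12-\bar a_i)z_i$
multiplied by
\[
   a_i+a'_i-2a_ia'_i \quad (k_i=0), \qquad
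   1-2a_i \text{ or } 1-2a'_i \quad (k_i=1), \qquad -2 \quad (k_i=2).
\]
These numbers have modulus at most $40/r_i$, $9$ and $2$, and the first
factor has $\|\cdot\|_1$-norm at most $11/2$. With $R=3r/2$, we obtain
\[
   \|g_i\|_R\le(R_i/2)^{k_i} \text{ for } i\notin\textstyle\bigcup\cG,
   \qquad
   R_i\|g_i\|_1\le330\,(R_i/2)^{k_i} \text{ for } i\in\bigcup\cG .
\]
The product of the $f(B)$ and of the $g_i$ with $i\in\bigcup\cG$ only involves
variables from $\bigcup\cG$. Its $\|\cdot\|_R$-norm is thus at most
$R^{\,\bigcup\cG}$ times its $\|\cdot\|_1$-norm. Consequently, the
$\|\cdot\|_R$-norm of \eqref{eq:term} is bounded by the product of the numbers
\[
   y \,=\, |c(A)|\,(R/2)^A, \qquad y \,=\, |c'(A)|\,(R/2)^A, \qquad
   y \,=\, |\lambda|\,330^{|B|}\,\|f(B)\|_1
\]
over the members of $\cA$, $\cA'$ and $\cG$, respectively. As
$\frac34b^2<1$ and $330\,b^2<L$, we have $[y]_{b^2}\le0.04+0.04+0.01$.

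Finally, split each triple into the components of the intersection graph of
its members. The term \eqref{eq:term} factorises accordingly. Hence
$M^\lambda=\Xi_S(w)$, where $w(U)$ is the sum over the connected triples with
union $U$. We apply both parts of Lemma~\ref{lem:cluster} again, now with
$\|\cdot\|_R$. This gives $[w]_b\le0.09$, and then
$M^\lambda=\exp\sum_U\varPhi(U)$ with $[\varPhi]_1\le0.09$. Like $w(U)$, the
element $\varPhi(U)$ has no constant term and only involves variables from
$U$. Therefore, $\log M^\lambda=\sum_U\varPhi(U)$ and
$[F^\lambda]_R\le0.09$. By the Schwarz lemma,
$[F^1-F^0]_R\le0.18\cdot10^{-4}$.
\end{proof}

We assume $\delta\le\delta_0$ until the end of Section~\ref{sec:profile}.
Multiplication by $2^{-|A|}$ has norm at most $\frac14$ from $[\cdot]_r$ to
$[\cdot]_r$, and at most $\frac9{16}$ from $[\cdot]_r$ to $[\cdot]_{3r/2}$.
Let us restrict to $[c]_r,[c']_r\le0.02$, with $a,a'$ as in
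Proposition~\ref{prop:perturb}. There, $F_J-F_0$ is $0.005$-Lipschitz in $c$
and in $c'$, by Cauchy's estimate. Thus, $[F_J]_{3r/2}\le\frac12$, and, in
each of the arguments $c$ and $c'$,
\begin{equation}\label{eq:lip}
   F_J \text{ is $0.26$-Lipschitz into } [\cdot]_r
   \text{ and $1$-Lipschitz into } [\cdot]_{3r/2}\, .
\end{equation}
Moreover, $[c]_r,[c']_r\le0.01$ implies $[F_J]_r\le0.01$.

\begin{lemma}\label{lem:gibbs}
  The cumulants of\/ $\mu_a$ extend to a function\/ $G(a)$ on the complex
  polydisc\/ $\|a\|_\infty\le4$ that is a uniform limit of polynomials. One
  has\/ $G(a)=F_J(a,a,G(a),G(a))$, and\/ $[G(a)]_r\le0.01$ for each weight
  with\/ $r_i|a_i|\le4$ for all\/ $i$.
\end{lemma}

\begin{proof}
For such a weight, $c\mapsto F_J(a,a,c,c)$ contracts the ball $[c]_r\le0.01$
by the factor $0.52$. Its iterates at $c=0$ are polynomials in $a$ that do
not depend on $r$, and they converge uniformly to the unique fixed point
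$G(a)$. As $a\to0$ within $(0,1)^S$, with $n$ fixed, the moments of $\mu_a$
tend to $0$, and so do its cumulants. Since $\mu_a\circ\mu_a=\mu_a$, they
equal $G(a)$ for small $a$, and then on all of $(0,1)^S$ by analyticity.
\end{proof}

For a probability measure $p$ with coordinates $(a,c)$, we can now measure
the deviation from the Gibbs family by
\[
   \cE_r(p) \,:=\, [\,c-G(a)\,]_r \, .
\]
A collision of two different Gibbs measures does not give a Gibbs measure.
It is essential for us that the defect is of \emph{second} order.

\begin{prop}\label{prop:recursion}
  Let\/ $p,p'$ be probability measures with\/ $r_ia_i,r_ia'_i\le3$ for all\/
  $i$ and\/ $[c]_r,[c']_r\le0.02$. With\/ $\rho=\max_i r_i|a_i-a'_i|/2$, one has
\begin{align}
   \cE_r(p\circ p') \,&\le\, 0.26\,\bigl(\cE_r(p)+\cE_r(p')\bigr)+\rho^2,
      \label{eq:rec1}\\
   \cE_{3r/2}(p\circ p') \,&\le\, \cE_r(p)+\cE_r(p')+\rho^2 . \label{eq:rec2}
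\end{align}
\end{prop}

\begin{proof}
Put $a^\lambda=\bar a+\lambda(a-a')/2$ and
$\varPsi(\lambda)=F_J\bigl(a^\lambda,a^{-\lambda},G(a^\lambda),
G(a^{-\lambda})\bigr)-G(\bar a)$. By Eq.~\eqref{eq:lip}, it suffices to show
$[\varPsi(1)]_{3r/2}\le\rho^2$. As a difference of two values of $F_J$, the
function $\varPsi$ has norm at most $1$ at $\lambda=1$ and on the disc
$|\lambda|\rho\le1$. This settles the case $\rho\ge1$. Inside the disc,
$\varPsi$ is holomorphic with $\varPsi(0)=0$, and it is even because the
block product is commutative. For $\rho<1$, the claim thus follows from the
Schwarz lemma for a double zero.
\end{proof}

\section{Looking into the past: The pedigree}\label{sec:pedigree}

From now on, $a$ denotes the marginals of $p_0$. Replacing $\sigma_i$ by
$1-\sigma_i$ only changes signs in $J$ and adds linear terms to $H$. For the
block dynamics, we may and do assume that $\eps\le a_i\le\frac12$. Put
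$r^*_i=2/a_i$, and call $a'$ \emph{near} $a$ if $|a'_i-a_i|\le a_i/10$ for
all $i$. We first convert cumulants into total variation. It matters that
the cost is $\sqrt n$ rather than $n$.

\begin{lemma}\label{lem:convert}
  Let\/ $q$ be a probability measure with marginals\/ $a'$ near\/ $a$ and\/
  $\cE_{r^*}(q)\le0.01$. Then,
  $\|q-\mu_{a'}\|_\TV\le2\sqrt n\,\cE_{r^*}(q)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:expand}, the measure with coordinates $(a',c)$ has the
density $\Xi_S(w^\sigma)$ with respect to $\bigotimes_i\Ber(a'_i)$, where
\[
   w^\sigma(A) \,=\, c(A)\prod_{i\in A}\frac{\sigma_i-a'_i}{a'_i(1-a'_i)} .
\]
Each fraction has modulus at most $1/(0.9\,a_i)\le r^*_i/b$. For
$[c]_{r^*}\le0.09$, Lemma~\ref{lem:cluster} thus writes the density as
$\exp\sum_B\varPhi^\sigma(B)$. A flip at $i$ only affects the terms with
$B\ni i$. The resulting change of the exponent is holomorphic in $c$ and
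bounded by $0.18$, hence $3$-Lipschitz on the ball $[c]_{r^*}\le0.02$. This
ball contains the cumulants of $q$ and of $\mu_{a'}$. So, $f=q/\mu_{a'}$ is
positive with $|\nabla_i\log f|\le3\,\cE_{r^*}(q)$, which implies
$|\partial_i\sqrt f\,|\le2\,\cE_{r^*}(q)\sqrt f$. Now use
Eq.~\eqref{eq:hellinger}.
\end{proof}

The \emph{pedigree} of an individual at time $t$ is a rooted binary tree. In
discrete time, it is the complete tree of depth $t$. In continuous time, it
is grown from the root for a duration $t$, with each leaf acquiring two
parents at rate $1$. We give the leaves $v$ independent types $\xi^v$ with
law $p_0$, and attach the point mass at $\xi^v$ to $v$. To any other vertex,
we attach the block product of the measures at its two parents. Let $q_t$ be
the random measure at the root. Then,
\begin{equation}\label{eq:wild}
    p_t \,=\, \EE\, q_t \, ;
\end{equation}
compare \cite{Wild,CLL}. In discrete time, this follows from bilinearity. In
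continuous time, conditioning on the first branching shows that $\EE q_t$
solves $p_t=\ee^{-t}p_0+\int_0^t\ee^{s-t}p_s\circ p_s\dd s$.

With $w_v=2^{-\mathrm{depth}(v)}$, the marginals of $q_t$ are $a+\varDelta_t$,
where
\[
   \varDelta_t=\sum_v w_v(\xi^v-a), \qquad\text{and we put}\quad
   W_t=\sum_v w_v^2 .
\]
Conditioning on the first branching also yields
\begin{equation}\label{eq:moments}
   \EE\sum_v w_v^\alpha \,=\, \begin{cases}
   2^{(1-\alpha)t}, & \text{in discrete time},\\
   \exp\bigl(-(1-2^{1-\alpha})t\bigr), & \text{in continuous time}.
   \end{cases}
\end{equation}
In particular, $\EE W_t$ is $2^{-t}$ or $\ee^{-t/2}$. By independence and by
Hoeffding's inequality, both applied given the tree,
\begin{equation}\label{eq:hoeffding}
   \EE|\varDelta_t|^2\le n\,\EE W_t \qquad\text{and}\qquad
   \EE\|\varDelta_t\|_\infty^2\le C\log(2n)\,\EE W_t \, .
\end{equation}

\begin{prop}\label{prop:local}
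  Let\/ $J$, $p_0$ and\/ $t$ depend on\/ $n$ in such a way that\/
  $n\,\EE W_t$ stays bounded. Then, $a+\varDelta_t$ is near\/ $a$ with
  probability tending to\/ $1$, and\/
  $\|q_t-\mu_{a+\varDelta_t}\|_\TV\to0$ in probability.
\end{prop}

Here and below, $\mu_{a'}$ may be defined arbitrarily for $a'\notin(0,1)^S$.

\begin{proof}
The first claim is clear from Eq.~\eqref{eq:hoeffding}. Point masses have
$c=0$, so all measures in the pedigree satisfy $[c]_1\le0.01$, and
Eq.~\eqref{eq:rec1} applies to them with $r=1$. For $x_t=\EE\,\cE_1(q_t)$,
we obtain $x_0\le1$ and
\[
   x_{t+1}\le0.52\,x_t+C2^{-t}\log(2n) \quad\text{or}\quad
   x_t\le\ee^{-t}+\!\int_0^t\!\ee^{s-t}
   \bigl(0.52\,x_s+C\ee^{-s/2}\log(2n)\bigr)\dd s .
\]
Hence $x_t\le C\,0.52^t\log(2n)$ or $x_t\le C\ee^{-0.48t}\log(2n)$. In both
cases,
\begin{equation}\label{eq:xt}
   x_t \,\le\, C\,(\EE W_t)^{0.9}\log(2n).
\end{equation}

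We now use the most recent generations to raise the weight. Let
$r^{(k)}_i=\min\{(3/2)^k,r^*_i\}$, and fix $\ell=\ell(\eps)$ such that
$r^{(\ell)}=r^*$. A given vertex of depth at most $\ell$ enters the growing
pedigree at a time whose law does not depend on $n$. Given that this time is
$s\le t$, the measure at the vertex is distributed as $q_{t-s}$. Since
$t\to\infty$, Eqs.~\eqref{eq:hoeffding} and \eqref{eq:xt} and Markov's
inequality show that the following holds with probability tending to $1$.
All vertices of depth at most $\ell$ are present, their marginals are within
$n^{-0.4}$ of $a$ in the maximum norm, and their measures have
$\cE_1\le n^{-0.8}$.

On this event, and for large $n$, Eq.~\eqref{eq:rec2} shows by induction on
$k$ that $\cE_{r^{(k)}}\le Cn^{-0.8}$ at all vertices of depth $\ell-k$. Its
assumptions hold at each step, because the marginals are near $a$ and
$[c]_{r^{(k)}}\le0.01+\cE_{r^{(k)}}$. Thus $\cE_{r^*}(q_t)\le Cn^{-0.8}$, and
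Lemma~\ref{lem:convert} completes the proof.
\end{proof}

\section{Block dynamics: Profile and cutoff}\label{sec:profile}

By Eq.~\eqref{eq:wild} and Proposition~\ref{prop:local}, the solution is
close to $\EE\mu_{a+\varDelta_t}$, an Ising model in a weak random field. To
evaluate this mixture, we note that, for $a',a''\in(0,1)^S$,
\begin{equation}\label{eq:cov}
   \|V_{a'}\|_\infty\le1, \qquad
   \|V_{a'}-V_{a''}\|_\infty\le2\|a'-a''\|_\infty, \qquad
   \|V_{a'}^{-1}\|_\infty\le3/\eps \text{ if $a'$ is near $a$}.
\end{equation}
Indeed, $V_{a'}$ has the entries $a'_i(1-a'_i)$ on the diagonal and
$G(a')(\{i,j\})$ off it. The first two bounds follow from
Lemma~\ref{lem:gibbs} with $r=1$ and Cauchy's estimate. If $a'$ is near $a$,
the $i$th diagonal entry is at least $0.405\,a_i$, while the other entries of
that row have total modulus at most $a_i/800$, by Lemma~\ref{lem:gibbs} with
$r=r^*$. Diagonal dominance gives the third bound.

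\begin{lemma}\label{lem:lan}
  Let\/ $\varDelta$ be a random vector such that, as\/ $n\to\infty$,
  $|\varDelta|$ is tight and\/ $\|\varDelta\|_\infty\to0$ in probability. Then,
\[
   \|\EE\mu_{a+\varDelta}-\mu_a\|_\TV
   -\|\EE\,\cN(\varDelta,V_a)-\cN(0,V_a)\|_\TV \,\longrightarrow\, 0 .
\]
\end{lemma}

\begin{proof}
After conditioning on an event of probability arbitrarily close to $1$, we
may assume deterministic bounds $|\varDelta|=O(1)$ and
$\|\varDelta\|_\infty=o(1)$. For any vector $u$ with such bounds, Taylor's
formula for the logarithm of the partition function and Eq.~\eqref{eq:cov}
give
\begin{equation}\label{eq:mgf}
   \log\mu_a\bigl(\ee^{u\cdot(\sigma-a)}\bigr)
   \,=\, \tfrac12\,u\cdot V_au+O\bigl(\|u\|_\infty|u|^2\bigr)
   \,=\, \tfrac12\,u\cdot V_au+o(1).
\end{equation}
The vector
$\theta=h(a+\varDelta)-h(a)=\int_0^1V_{a+s\varDelta}^{-1}\varDelta\dd s$
satisfies $\|\theta\|_\infty=o(1)$ and $|\theta-V_a^{-1}\varDelta|=o(1)$, and
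the density $f_\varDelta=\mu_{a+\varDelta}/\mu_a$ is proportional to
$\ee^{\theta\cdot(\sigma-a)}$. Let $\tilde f_\varDelta$ be the density of
$\cN(\varDelta,V_a)$ with respect to $\tilde\mu=\cN(0,V_a)$. By
Eq.~\eqref{eq:mgf}, $f_\varDelta$ is bounded in $L^2(\mu_a)$, as is
$\tilde f_\varDelta$ in $L^2(\tilde\mu)$.

Fix $k$ and take deterministic vectors $\varDelta^1,\dots,\varDelta^k$ that
obey our bounds. Pass to a subsequence along which all
$\varDelta^l\cdot V_a^{-1}\varDelta^m$ converge. By Eq.~\eqref{eq:mgf}, the
moment generating functions of $(\log f_{\varDelta^l})_{l\le k}$ under $\mu_a$
and of $(\log\tilde f_{\varDelta^l})_{l\le k}$ under $\tilde\mu$ have the same
Gaussian limit. The $L^2$ bounds provide uniform integrability, whence
\[
   \mu_a\Bigl(\Bigl|\frac1k\sum_{l}f_{\varDelta^l}-1\Bigr|\Bigr)
   -\tilde\mu\Bigl(\Bigl|\frac1k\sum_{l}\tilde f_{\varDelta^l}-1\Bigr|\Bigr)
   \,\longrightarrow\,0 .
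\]
By compactness, this holds along the full sequence, uniformly in the
$\varDelta^l$. We may thus insert independent copies of $\varDelta$. The two
averages then differ from $\EE f_\varDelta$ and $\EE\tilde f_\varDelta$ by
$O(k^{-1/2})$ in expected $L^1$ norm, uniformly in $n$. Let first $n$ and
then $k$ tend to infinity.
\end{proof}

\begin{theorem}\label{thm:profile}
  Consider the block dynamics, in discrete or continuous time, with\/
  $\|J\|_\infty\le\delta_0$. Let\/ $p_0$ have marginals\/
  $a\in[\eps,1-\eps]^S$ and covariance matrix\/ $\varGamma$. Then, as\/
  $n\to\infty$,
\[
   \|p_t-\mu_a\|_\TV \,=\,
   \bigl\|\EE\,\cN(0,V_a+W_t\varGamma)-\cN(0,V_a)\bigr\|_\TV+o(1).
\]
  For fixed\/ $\eps$ and\/ $\varLambda$, the error is uniform in\/ $J$, in\/
  $p_0$, and in all\/ $t$ with\/ $n\,\EE W_t\le\varLambda$. In discrete time,
  $W_t=2^{-t}$ is deterministic.
\end{theorem}

\begin{proof}
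Take any sequence of admissible data. By Eqs.~\eqref{eq:wild} and
\eqref{eq:hoeffding}, Proposition~\ref{prop:local} and Lemma~\ref{lem:lan},
it remains to show that $\EE\,\cN(\varDelta_t,V_a)$ and
$\EE\,\cN(0,V_a+W_t\varGamma)$ are at distance $o(1)$. We use Lindeberg's
method. For a Borel set $E$, the second and third derivatives of
$g(y)=\cN(y,V_a)(E)$ in any unit direction are bounded by $C$, due to
Eq.~\eqref{eq:cov}. The remainder of its second-order Taylor expansion, for
an increment $y$, is thus at most $C\min\{|y|^2,|y|^3\}\le C|y|^{5/2}$.

Given the tree, replace the vectors $\xi^v-a$ in $\varDelta_t$, one at a time,
by independent vectors with law $\cN(0,\varGamma)$. The first two moments
agree, and both kinds of vectors have an absolute moment of order $\frac52$
of at most $Cn^{5/4}$. So, $\EE g(\varDelta_t)$ changes in total by at most
\[
   Cn^{5/4}\,\EE\sum_v w_v^{5/2} \,\le\, Cn^{5/4}\,(\EE W_t)^{2-1/\sqrt2},
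\]
where we used Eq.~\eqref{eq:moments}. This tends to $0$ since
$2-1/\sqrt2>5/4$.
\end{proof}

\begin{coro}\label{coro:block}
  For\/ $\|J\|_\infty\le\delta_0$ and\/ $a\in[\eps,1-\eps]^S$, the block
  dynamics has a cutoff with window\/ $1$. It occurs at\/ $t_n=\log_2n$ in
  discrete time, and at\/ $t_n=2\log n$ in continuous time.
\end{coro}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of
$W_tV_a^{-1}\varGamma$. The relative entropy of $\cN(0,V_a+W_t\varGamma)$ with
respect to $\cN(0,V_a)$ is
$\frac12\sum_l(\lambda_l-\log(1+\lambda_l))\le\frac14(\sum_l\lambda_l)^2$,
and $\sum_l\lambda_l\le nW_t/\eps$ by Eq.~\eqref{eq:cov}. Pinsker's
inequality gives $d_n(t)\le n\,\EE W_t/\eps+o(1)$, which is the upper bound.

For the lower bound, let $p_0$ be the law of
$(\mathbf 1_{\{U\le a_i\}})_{i\in S}$, with $U$ uniform on $[0,1]$. Then, all
$\varGamma_{ij}\ge\eps^2$. The sum of the coordinates has variance at most $n$
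under $\cN(0,V_a)$, and at least $\eps^2n^2W_t$ under
$\cN(0,V_a+W_t\varGamma)$. Testing whether its modulus exceeds $x\sqrt n$, we
find
\[
   d_n(t) \,\ge\, 1-x^{-2}-\EE\min\bigl\{1,\,x/(\eps\sqrt{nW_t}\,)\bigr\}-o(1)
\]
for $t=t_n-\lambda$ and any $x>0$. In discrete time, $nW_t\ge2^\lambda$. In
continuous time, $nW_t=\ee^{\lambda/2}\,\ee^{t/2}W_t$. Here, $\ee^{t/2}W_t$
depends on the tree alone, and is shown in \cite{CLL} to be a martingale with
an almost surely positive limit. Now let $n$, $\lambda$ and $x$ tend to
infinity, in this order.
\end{proof}

\begin{remark}
Let $p_0$ give mass $\frac12$ to each of the two constant words. Then,
$\varGamma$ has rank $1$, and the profile reduces to
$\|\EE\,\cN(0,1+nW_t/\chi)-\cN(0,1)\|_\TV$, with
$\chi=4n/\sum_{i,j}(V_a^{-1})_{ij}$. For vertex-transitive couplings, $\chi$
is the magnetic susceptibility. For $J=0$, one has $\chi=1$ and recovers the
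profiles of \cite{CLL}. In this example, the interaction just replaces $n$
by $n/\chi$. \exend
\end{remark}

\section{Single-site dynamics: The slow modes}\label{sec:slow}

In this section and the next, $\mu=\mu_a$ and $\kappa=4\delta$, and both
$\delta$ and $1/n$ are assumed to be sufficiently small in terms of $\eps$.
In particular, $\kappa\le\eps/60$.

An exchange at $i$ changes the total energy by $(\sigma'_i-\sigma_i)Y_i$,
where $Y_i=\sum_jJ_{ij}(\sigma_j-\sigma'_j)$. It is thus accepted with
probability $\frac12+\frac12\tanh\bigl((\sigma'_i-\sigma_i)Y_i/2\bigr)$,
which lies in $[\frac14,\frac34]$. If $p$ has marginals $a$, we obtain
$p\circ p=p\,(I+L_p/n)$ with the Markov generator
\begin{equation}\label{eq:generator}
   L_p \,=\, \sum_i\varrho^p_i\,\nabla_i \,=\,
   \sum_i\Bigl(\frac{a_i-\sigma_i}2+\beta^p_i\Bigr)\partial_i\, ,\qquad
   \beta^p_i(\sigma)=\frac12\sum_{\sigma'}p(\sigma')\,
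   (\sigma_i-\sigma'_i)^2\tanh\frac{Y_i}2 .
\end{equation}
Its flip rates satisfy $\eps/4\le\varrho^p_i\le3/4$. We abbreviate $L=L_\mu$.
The rates $\varrho^\mu_i$ are in detailed balance with $\mu$.

Expand functions in the basis $\chi_A=\prod_{i\in A}(\sigma_i-a_i)$, and let
$\|f\|$ be the sum of the moduli of the coefficients. This norm dominates the
supremum norm. It is submultiplicative, because
$\|\chi_{\{i\}}^2\|=|1-2a_i|+a_i(1-a_i)\le1$. The dual norm on signed
measures is $\|\nu\|_*=\max_A|\nu(\chi_A)|$, which equals $1$ for probability
measures. In the corresponding algebra on $X\times X$, one has
$\|Y_i/2\|\le\delta$ and $\|(\sigma_i-\sigma'_i)^2\|\le4$, while changing
$\sigma_j$ from $0$ to $1$ adds the constant $J_{ij}$ to $Y_i$. The power
series of $\tanh$ is majorised by that of $\tan$. For the linear extension of
$p\mapsto\beta_i^p$, this gives
\begin{equation}\label{eq:beta}
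   \|\beta^\nu_i\|\le\kappa\,\|\nu\|_* \qquad\text{and}\qquad
   \|\partial_j\beta^\nu_i\|\le2\,|J_{ij}|\,\|\nu\|_* \quad\text{for } j\ne i.
\end{equation}
Moreover,
\begin{equation}\label{eq:hierarchy}
   L_p\chi_A \,=\, -\frac{|A|}2\,\chi_A+\sum_{i\in A}\beta^p_i\,
   \chi_{A\setminus\{i\}} ,
\end{equation}
where the first term carries the additive decay rates of the free model.

To treat both kinds of time together, we take a step size
$0<\gamma\le1/n$ and set
\[
   P_k=I+\gamma L_{p_k}, \qquad p_{k+1}=p_kP_k, \qquad \nu_{k+1}=\nu_kP_k .
\]
Here, $p_0$ has marginals $a$, and so do all $p_k$, whereas $\nu_0$ is an
arbitrary probability measure. The choice $\gamma=1/n$ gives the
discrete-time dynamics, and $\gamma\to0$ is Euler's scheme for the
continuous-time one. No constant below depends on $\gamma$. We put
\[
   m^k=\nu_k(\sigma)-a\in\RR^S \qquad\text{and}\qquad
   \zeta_i=-2L\sigma_i=\sigma_i-a_i-2\beta^\mu_i .
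\]
For a matrix $K$ with $\|K\|_\infty\le\kappa$, let $Q=I+\gamma(K-\frac12I)$
and $N_k=\max_{\|v\|_\infty\le1}|Q^kv|$. Since
$\|Q\|_\infty\le1-\gamma(\frac12-\kappa)$ and
$\|Q^{-1}\|_\infty\le(1-\gamma(\frac12+\kappa))^{-1}$, we have
\begin{equation}\label{eq:ratio}
   N_0=\sqrt n \qquad\text{and}\qquad
   1-\gamma(\tfrac12+\kappa) \,\le\, N_{k+1}/N_k \,\le\, 1-\gamma(\tfrac12-\kappa).
\end{equation}

\begin{prop}\label{prop:slow}
  There is such a matrix\/ $K$, depending only on\/ $J$ and\/ $a$, for which
  the following holds, for all\/ $\gamma$, $p_0$, $\nu_0$ and\/ $k$.
\begin{enumerate}\itemsep=2pt
\item $\sqrt n\,\|p_k-\mu\|_*\le4N_k$.
\item $m^k=Q^kv^k$ with\/ $\|v^k-m^0\|_\infty\le27\kappa$.
\item $\sum_i\nu_k(\zeta_i)^2\le4N_k^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a signed measure $x$ of mass $0$ with the vector of all
$x_A=x(\chi_A)$, $A\ne\varnothing$, and let $\varPi x\in\RR^S$ consist of the
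singleton coordinates. By Eqs.~\eqref{eq:beta} and \eqref{eq:hierarchy},
$(xL)_A=|A|\,(-\frac12x_A+(Tx)_A)$ for a matrix $T$ with
$\|T\|_\infty\le\kappa$. Likewise, $x^k=\nu_k-\mu$ obeys
\begin{equation}\label{eq:xk}
   x^{k+1}_A=\bigl(1-\tfrac12\gamma|A|\bigr)x^k_A+\gamma|A|\,(Tx^k+u^k)_A
   \qquad\text{with}\quad \|u^k\|_*\le\kappa\,\|p_k-\mu\|_* .
\end{equation}
For $\nu_0=p_0$, the singleton coordinates vanish at all times. Only
$|A|\ge2$ matters then, so each step reduces $\|p_k-\mu\|_*$ at least by the
factor $1-\gamma(1-4\kappa)$. Hence
\[
   \|p_k-\mu\|_* \,\le\, \omega_k \,:=\, 4\,(1-0.9\gamma)^k .
\]
As $\sqrt n\,\omega_k\le4N_k$ by Eq.~\eqref{eq:ratio}, this gives (1) for any
admissible $K$.

To construct $K$, consider the matrices $\varTheta$ with rows
$\varTheta_A\in\RR^S$ that satisfy $\varPi\varTheta=I$ and
$\|\varTheta\|_\infty\le1$, together with the equations
\[
   \varTheta_A \,=\, \frac2{|A|-1}\bigl(|A|\,(T\varTheta)_A
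   -\varTheta_A\,\varPi T\varTheta\bigr), \qquad |A|\ge2 .
\]
The right-hand side has row sums at most $6\kappa$ and is $8\kappa$-Lipschitz
in $\varTheta$, so there is a solution. With $K=\varPi T\varTheta$, the
equations say that $(\varTheta m)L=\varTheta(K-\frac12I)m$ for all
$m\in\RR^S$; for singletons, this identity is the definition of $K$.

Write $x^k=\varTheta m^k+y^k$, so that $\varPi y^k=0$, and put
$g^k=Ty^k+u^k$. Eq.~\eqref{eq:xk} becomes
\[
   m^{k+1}=Qm^k+\gamma\varPi g^k, \qquad
   y^{k+1}_A=\bigl(1-\tfrac12\gamma|A|\bigr)y^k_A+\gamma|A|\,g^k_A
   -\gamma\,\varTheta_A\varPi g^k .
\]
We have $\|y^0\|_*\le4$. If $\|y^k\|_*\le\omega_k$, then
$\|g^k\|_*\le2\kappa\omega_k$, and, for $|A|\ge2$,
\[
   |y^{k+1}_A| \,\le\, \bigl(1-\gamma|A|(\tfrac12-3\kappa)\bigr)\,\omega_k
   \,\le\, \omega_{k+1}.
\]
So, these bounds hold for all $k$. Now, (2) follows from
\[
   \|Q^{-k}m^k-m^0\|_\infty \,\le\,
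   \gamma\sum_{l\ge0}(1-0.6\gamma)^{-l-1}\,2\kappa\omega_l
   \,=\, \frac{8\kappa}{0.3} .
\]
Finally, the vector of the $\nu_k(\zeta_i)$ is
$-2\varPi(x^kL)=Q^k(I-2K)v^k-2\varPi Ty^k$. Its Euclidean norm is at most
$\bigl((1+2\kappa)(1+27\kappa)+8\kappa\bigr)N_k\le2N_k$, which is (3).
\end{proof}

\section{Single-site dynamics: Fisher information and cutoff}\label{sec:site}

We now show that $N_k$ governs the distance to equilibrium. For
$\varphi\colon X\to\RR^S$, put
\[
   |\nabla\varphi|^2=\sum_{i,j}(\nabla_j\varphi_i)^2 \qquad\text{and}\qquad
   M_{ij}=|\varphi_i|+|\varphi_j|+|\nabla_j\varphi_i|+|\nabla_i\varphi_j| .
\]
We call $g\colon X\to\RR^S$ an \emph{error term} for $\varphi$ if
$|g_i|\le C(\delta|\varphi_i|+\sum_j|J_{ij}|M_{ij})$ holds pointwise for all
$i$. By the Cauchy--Schwarz inequality, one then has
\begin{equation}\label{eq:error}
   |g| \,\le\, C\delta\,\bigl(|\varphi|+|\nabla\varphi|\bigr).
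\end{equation}
Below, $P=I+\gamma L_p$ for some probability measure $p$ with marginals $a$,
and $\eta=\delta+n^{-1/2}$. Implied constants depend only on $\eps$.

\begin{lemma}\label{lem:bochner}
  If\/ $\varphi'=P\varphi-\frac12\gamma\varphi+\gamma g$ with an error term\/
  $g$, then, pointwise,
\[
   |\varphi'|^2 \,\le\, (1-\gamma+C\eta\gamma)\,P|\varphi|^2
   -\frac{\eps}{20}\,\gamma\,|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
The kernel $P$ holds still with probability at least $\frac14$. This implies
$|\varphi|^2\le4P|\varphi|^2$ and, by the Cauchy--Schwarz inequality,
\[
   P|\varphi|^2-|P\varphi|^2 \,\ge\, \frac\gamma4\sum_j\varrho^p_j\,
   |\nabla_j\varphi|^2 \,\ge\, \frac\eps{16}\,\gamma\,|\nabla\varphi|^2 .
\]
Put $E=|\varphi|^2+|\nabla\varphi|^2$. Since $\gamma\le1/n$, we have
$|P\varphi-\varphi|\le n^{-1/2}|\nabla\varphi|$ and
$P|\varphi|^2=|\varphi|^2+O(\eta E)$. Expanding the square and using
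Eq.~\eqref{eq:error}, we get
$|\varphi'|^2=|P\varphi|^2-\gamma P|\varphi|^2+O(\gamma\eta E)$. The claim
follows for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:locpoin}
  If\/ $\nu_0$ is a product measure, possibly a point mass, then
\[
   \Var_{\nu_k}f\le8\,\nu_k\bigl(|\partial f|^2\bigr) \qquad\text{and}\qquad
   \Var_{\nu_{k+1}}f\le18\,\nu_k\bigl(|\partial f|^2\bigr)
\]
  for all\/ $k$ and\/ $f$.
\end{lemma}

\begin{proof}
Let $\varphi=\partial f$. Eq.~\eqref{eq:generator} and the product rule give
\[
   \partial_iL_pf \,=\, L_p\varphi_i-\tfrac12\varphi_i
   +(\partial_i\beta^p_i)\,\varphi_i
   +\sum_{j\ne i}(\partial_i\varrho^p_j)\,(\nabla_jf)(\sigma^i).
\]
Here, $|\partial_i\varrho^p_j|=|\partial_i\beta^p_j|$ and
$|(\nabla_jf)(\sigma^i)|\le M_{ij}$. By Eq.~\eqref{eq:beta}, the last two
terms form an error term, so Lemma~\ref{lem:bochner} yields
$|\partial Pf|^2\le(1-\gamma/2)P|\partial f|^2$.

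The first claim holds for $k=0$ by the Efron--Stein inequality. The mean
square increment of $f$ in one step is at most
$\gamma|\partial f|^2\le4\gamma P|\partial f|^2$. Inductively,
\[
   \Var_{\nu_{k+1}}f \,=\, \Var_{\nu_k}(P_kf)+\nu_k\bigl(P_kf^2-(P_kf)^2\bigr)
   \,\le\, \bigl(8(1-\tfrac\gamma2)+4\gamma\bigr)\,
   \nu_{k+1}\bigl(|\partial f|^2\bigr).
\]
The same bound on the increment gives
$\Var_{\nu_{k+1}}f\le2\Var_{\nu_k}f+2\gamma\,\nu_k(|\partial f|^2)$, and thus
the second claim.
\end{proof}

Call $\varphi$ a \emph{field} if, for each $i$, the function $\varphi_i$ does
not depend on $\sigma_i$, and put $\dv\varphi=\sum_i\zeta_i\varphi_i$. By
detailed balance and Eq.~\eqref{eq:beta}, we have, for $j\ne i$,
\begin{equation}\label{eq:zeta}
   \mu(\zeta_i\,|\,\sigma_{-i})=0, \qquad
   \tfrac\eps2\le|\zeta_i|=2\varrho^\mu_i\le2, \qquad
   \partial_i\zeta_i=1+O(\delta), \qquad \nabla_j\zeta_i=O(|J_{ij}|).
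\end{equation}
The divergence commutes with $P$ in nearly the same way as the gradient.

\begin{lemma}\label{lem:commute}
  For each field\/ $\varphi$, one has\/ $P\dv\varphi=\dv\varphi'+\gamma R$,
  where\/ $\varphi'$ is a field of the form considered in
  Lemma~$\ref{lem:bochner}$, and\/
  $|R|\le C\delta\sqrt n\,\|p-\mu\|_*\,(|\varphi|+|\nabla\varphi|)$.
\end{lemma}

\begin{proof}
We examine the terms of
$L_p\dv\varphi=\sum_{i,j}\varrho^p_j\nabla_j(\zeta_i\varphi_i)$. For $j=i$,
\[
   \varrho^p_i\nabla_i(\zeta_i\varphi_i) \,=\,
   \bigl(-\tfrac12\zeta_i+\beta^{p-\mu}_i\bigr)(\partial_i\zeta_i)\,\varphi_i .
\]
For $j\ne i$, let $\varrho^p_{j,i}$ be the rate $\varrho^p_j$ evaluated at
$\sigma_i=0$, and put
\[
   R^p_{ij} \,:=\, \varrho^p_j\nabla_j(\zeta_i\varphi_i)
   -\zeta_i\,\varrho^p_{j,i}\nabla_j\varphi_i
   \,=\, (\varrho^p_j-\varrho^p_{j,i})\,\zeta_i\nabla_j\varphi_i
   +\varrho^p_j\,(\nabla_j\zeta_i)\,\varphi_i(\sigma^j).
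\]
Fix the letters outside $\{i,j\}$, which leaves a square of four words. As
$\varphi_i$ does not depend on $\sigma_i$, its maximal modulus on the square
is at most $M_{ij}(\sigma)$, for each $\sigma$ in the square. By
Eqs.~\eqref{eq:beta} and \eqref{eq:zeta}, the maximal moduli of $R^\mu_{ij}$
and of $R^p_{ij}-R^\mu_{ij}$ on the square are thus at most
$C|J_{ij}|M_{ij}$ and $C|J_{ij}|M_{ij}\|p-\mu\|_*$, respectively.

The function $R^\mu_{ij}$ has $\mu$-mean zero on the square. For the first
term in its definition, this is detailed balance at $j$, and for the second
one, it follows from $\mu(\zeta_i\,|\,\sigma_{-i})=0$. The three functions
$\zeta_i\mathbf 1_{\{\sigma_j=0\}}$, $\zeta_i\mathbf 1_{\{\sigma_j=1\}}$ and
$\zeta_j\mathbf 1_{\{\sigma_i=0\}}$ have mean zero as well. We subtract
multiples of them from $R^\mu_{ij}$, in this order, to remove its values at
$(\sigma_i,\sigma_j)=(1,0)$, $(1,1)$ and $(0,1)$. What remains is supported
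on one point and has mean zero, so it vanishes. Therefore,
\[
   R^\mu_{ij} \,=\, \zeta_i\,\psi_{ij}+\zeta_j\,\psi'_{ij},
\]
where $\psi_{ij}$ does not depend on $\sigma_i$, and $\psi'_{ij}$ does not
depend on $\sigma_j$. By Eq.~\eqref{eq:zeta}, both are $O(|J_{ij}|M_{ij})$.

Collecting terms, we get $L_p\dv\varphi=\dv\tilde\varphi+R$ with
\begin{align*}
   \tilde\varphi_i \,&=\, -\tfrac12(\partial_i\zeta_i)\varphi_i+\sum_{j\ne i}
     \bigl(\varrho^p_{j,i}\nabla_j\varphi_i+\psi_{ij}+\psi'_{ji}\bigr),\\
   R \,&=\, \sum_i\Bigl(\beta^{p-\mu}_i(\partial_i\zeta_i)\varphi_i
     +\sum_{j\ne i}(R^p_{ij}-R^\mu_{ij})\Bigr).
\end{align*}
Here, $\tilde\varphi$ is a field, and it differs from
$L_p\varphi-\frac12\varphi$ by an error term. So,
$\varphi'=\varphi+\gamma\tilde\varphi$ has the required form. Also, $R$ is
$\|p-\mu\|_*$ times the sum of the coordinates of an error term, and
Eq.~\eqref{eq:error} gives the bound.
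\end{proof}

Our discrete version of the Fisher information is
\[
   \cI(\nu) \,=\, \max_{\varphi\text{ a field}}
   \bigl(2\,\nu(\dv\varphi)-\nu(|\varphi|^2)\bigr).
\]
The maximum is attained at $\varphi_i=\nu(\zeta_i\,|\,\sigma_{-i})$, read as
$0$ on null sets, and then equals $\nu(|\varphi|^2)$. To relate it to total
variation, let $f=\nu/\mu$, $\bar f_i=\mu(f\,|\,\sigma_{-i})$ and
$\pi_i=\mu(\sigma_i\,|\,\sigma_{-i})$. Eq.~\eqref{eq:zeta} implies
$\zeta_i=(\partial_i\zeta_i)(\sigma_i-\pi_i)$ and
$\pi_i\in[\eps/3,1-\eps/3]$. The maximiser is thus
$\varphi_i=(\partial_i\zeta_i)\,\pi_i(1-\pi_i)\,\partial_if/\bar f_i$, and
$\nu(\varphi_i^2)=\mu(\bar f_i\varphi_i^2)$. Since
$(\partial_if)^2\ge\bar f_i\,(\partial_i\sqrt f\,)^2$,
Eq.~\eqref{eq:hellinger} gives
\begin{equation}\label{eq:tv-fisher}
   \|\nu-\mu\|_\TV^2 \,\le\, C\,\cI(\nu).
\end{equation}

\begin{prop}\label{prop:two-sided}
  For all\/ $\gamma$ and\/ $k$, the maximum of\/ $\|p_k-\mu\|_\TV$ over all\/
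  $p_0$ with marginals\/ $a$ lies between\/ $1-CN_k^{-2}$ and\/ $CN_k$.
\end{prop}

\begin{proof}
Let $\nu_0$ be a point mass, put $\cI_k=\cI(\nu_k)$, and let $\varphi$ be the
maximiser for $\nu_{k+1}$. By Lemma~\ref{lem:commute} and the definition of
$\cI_k$,
\[
   2\,\cI_{k+1} \,=\, 2\,\nu_k(P_k\dv\varphi) \,\le\,
   \cI_k+\nu_k(|\varphi'|^2)+2\gamma\,\nu_k(R).
\]
Part (1) of Proposition~\ref{prop:slow} gives
$2|R|\le N_k^2+C\delta^2(P_k|\varphi|^2+|\nabla\varphi|^2)$. With
Lemma~\ref{lem:bochner}, we obtain
\[
   (1+\gamma-C\eta\gamma)\,\cI_{k+1} \,\le\,
   \cI_k-\frac\eps{25}\,\gamma\,\nu_k(|\nabla\varphi|^2)+\gamma N_k^2 .
\]
The gradient term supplies additional decay. Indeed,
$\nu_{k+1}(\varphi_i)=\nu_{k+1}(\zeta_i)$, so Lemma~\ref{lem:locpoin} and
part (3) of Proposition~\ref{prop:slow} show that
\[
   18\,\nu_k(|\nabla\varphi|^2) \,\ge\, \sum_i\Var_{\nu_{k+1}}\varphi_i
   \,\ge\, \cI_{k+1}-4N_k^2 .
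\]
For small $\eta$, it follows that
$\bigl(1+\gamma(1+\frac{\eps}{500})\bigr)\cI_{k+1}\le\cI_k+C\gamma N_k^2$.
On the other hand, $N_{k+1}^2\ge(1-\gamma(1+2\kappa))N_k^2$ by
Eq.~\eqref{eq:ratio}. Hence, again for small $\eta$,
\[
   \Bigl(1+\frac{\gamma\eps}{1000}\Bigr)\frac{\cI_{k+1}}{N_{k+1}^2}
   \,\le\, \frac{\cI_k}{N_k^2}+C\gamma .
\]
Since $\cI_0\le4n=4N_0^2$, we have $\cI_k\le CN_k^2$ for all $k$. By
Eq.~\eqref{eq:tv-fisher}, $\|\nu_k-\mu\|_\TV\le CN_k$. Averaging the starting
point over $p_0$, with the kernels $P_k$ kept fixed, turns $\nu_k$ into $p_k$
and proves the upper bound.

For the lower bound, choose $u$ with $|u|=1$ such that
$w=(Q^k)^{\mathsf T}u$ has $\sum_i|w_i|=N_k$, and let $s\in\{\pm1\}^S$ carry
the signs of $w$. Let $\nu_0^\pm$ be the product measures with marginals
$a\pm\eps s$, and put $p_0=\frac12(\nu_0^++\nu_0^-)$. Then, $p_0$ has
marginals $a$, and $p_k=\frac12(\nu_k^++\nu_k^-)$. For $f=u\cdot(\sigma-a)$,
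part (2) of Proposition~\ref{prop:slow} gives
\[
   \pm\nu_k^\pm(f) \,\ge\, (\eps-27\kappa)N_k \,\ge\, \eps N_k/2 ,
\]
whereas $\mu(f)=0$. The variances of $f$ under $\nu_k^\pm$ and $\mu$ are at
most $8$, by Lemma~\ref{lem:locpoin} and Eq.~\eqref{eq:poincare}. It remains
to apply Chebyshev's inequality to the event $\{|f|\ge\eps N_k/4\}$.
\end{proof}

With the matrix $K$ of Proposition~\ref{prop:slow}, define
\[
   N(t) \,=\, \max_{\|v\|_\infty\le1}
   \bigl|\exp\bigl(\tfrac tn(K-\tfrac12I)\bigr)v\bigr| .
\]
As in Eq.~\eqref{eq:ratio}, $N(0)=\sqrt n$, and $N(t+\lambda n)/N(t)$ lies
between $\ee^{-(1/2+\kappa)\lambda}$ and $\ee^{-(1/2-\kappa)\lambda}$ for
$\lambda\ge0$. There is thus a unique $t_n$ with $N(t_n)=1$, and
\[
   \frac{n\log n}{1+8\delta} \,\le\, t_n \,\le\, \frac{n\log n}{1-8\delta} .
\]

\begin{theorem}\label{thm:site}
  For each\/ $\eps$, there are positive constants\/ $\delta_1$, $n_1$ and\/
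  $C$ with the following property. If\/ $\|J\|_\infty\le\delta_1$,
  $a\in[\eps,1-\eps]^S$ and\/ $n\ge n_1$, the single-site dynamics, in
  discrete or continuous time, satisfies
\[
   d_n(t_n+\lambda n)\le C\ee^{-\lambda/3} \qquad\text{and}\qquad
   d_n(t_n-\lambda n)\ge1-C\ee^{-2\lambda/3}
\]
  for all\/ $\lambda\ge0$ for which the respective time is non-negative. In
  particular, it has a cutoff at\/ $t_n$ with window\/ $n$.
\end{theorem}

\begin{proof}
In continuous time, fix $n$ and $t>0$, take $\gamma=t/(nk)$, and let
$k\to\infty$. Euler's scheme converges uniformly in $p_0$, and $N_k\to N(t)$.
Proposition~\ref{prop:two-sided} gives $1-CN(t)^{-2}\le d_n(t)\le CN(t)$,
which implies the claim.

In discrete time, $\gamma=1/n$. By the logarithmic series,
$Q^k=\exp\bigl(\frac kn(K-\frac12I)\bigr)\exp(E_k)$ for a matrix $E_k$ with
$\|E_k\|_\infty\le k/n^2$. So, $N_k$ lies between two positive constants for
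$k=\lfloor t_n\rfloor$. The claim now follows from Eq.~\eqref{eq:ratio} and
Proposition~\ref{prop:two-sided}.
\end{proof}

\begin{remark}
For $p_0=\mu$ and $\gamma=1/n$, all kernels $P_k$ equal $I+L/n$, which is an
ordinary Glauber chain for $\mu$. The estimates for $\nu_k$ and $\nu_k^+$ in
the proof of Proposition~\ref{prop:two-sided} apply to this case as well.
Up to $O(n)$, the time $t_n$ is therefore the mixing time of this linear
chain. \exend
\end{remark}

\section{Some comments on the assumptions}\label{sec:comments}

The location in Corollary~\ref{coro:block} does not persist throughout
Dobrushin's uniqueness regime. Let the sites form $n/2$ disjoint pairs, with
$J_{ij}=3$ within a pair and no other couplings, and let all $a_i=\frac12$.
The Dobrushin coefficient is $\tanh\frac34<1$. Start with independent pairs,
each equal to $00$ or $11$ with probability $\frac12$. Under the
discrete-time block dynamics, the pairs stay independent. By
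Eq.~\eqref{eq:fold}, the spin correlation $x_t$ within a pair obeys
\[
   x_0=1, \qquad x_{t+1}=\tfrac12x_t+\tfrac14(1+x_t^2)\tanh\tfrac32 .
\]
This map is convex, and its slope at the fixed point $x_*=\tanh\frac34$
exceeds $0.787$. Hence $x_t-x_*\ge0.787^t(1-x_*)$, which is still much larger
than $n^{-1/2}$ at $t=1.4\log_2n$. Counting the pairs with equal letters
shows that $d_n(1.4\log_2n)\to1$.

Our thresholds $\delta_0$ and $\delta_1$ are very small, and we have not
tried to optimise them. The first is an absolute constant, while the second
depends on $\eps$. We make no claim about cutoff up to the phase transition,
about marginals that degenerate as $n\to\infty$, or about the profile of the
single-site dynamics.

\section*{Appendix}

Let $w$ be a function on the non-empty subsets of $S$, with values in a
commutative unital Banach algebra. For $D\subseteq S$, we write
$\Xi_D(w)=\sum_{\cA}\prod_{A\in\cA}w(A)$, where $\cA$ runs through the
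families of pairwise disjoint non-empty subsets of $D$. A family of sets is
\emph{connected} if its intersection graph is.

\begin{lemma}\label{lem:cluster}
  Let\/ $b=1.1$, and let\/ $r$ be a weight.
\begin{enumerate}\itemsep=2pt
\item If\/ $[w]_{br}\le0.09$, then\/
  $\Xi_D(w)=\exp\sum_{B\subseteq D}\varPhi(B)$ for all\/ $D$, with\/
  $[\varPhi]_r\le[w]_{br}$. Here, $\varPhi(B)$ is an absolutely convergent
  power series in the\/ $w(A)$ with\/ $A\subseteq B$, which has universal real
  coefficients and no constant term.
\item Let the members\/ $A$ of a finite collection of non-empty subsets of\/
  $S$ carry numbers\/ $y(A)\ge0$. A set may occur several times, and each
  copy counts in\/ $[y]$. Let\/ $Y(B)$ be the sum of\/ $\prod y(A)$ over all
  connected subcollections with union\/ $B$. If\/ $[y]_{br}\le0.09$, then\/
  $[Y]_r\le[y]_{br}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r^{A\cup A'}\le r^Ar^{A'}$, we may absorb $r^A$ into $w(A)$ and $y(A)$
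and take $r=1$. Note that $0.09<\log b$.

As formal power series,
$\log\Xi_D=\sum_{k\ge1}\sum_{A_1,\dots,A_k\subseteq D}
\phi(A_1,\dots,A_k)\prod_lw(A_l)$, with the symmetric Ursell coefficients
$\phi$. We let $\varPhi(B)$ collect the terms with $\bigcup_lA_l=B$. The
theorem of Koteck\'y and Preiss \cite{KP}, in the form of
\cite[Thm.~5.4]{FV}, says the following. If
$\sum_{B\cap A\ne\varnothing}\|w(B)\|\,b^{|B|}\le|A|\log b$ for all $A$, then
\[
   1+\sum_{k\ge2}k\sum_{A_2,\dots,A_k}|\phi(A,A_2,\dots,A_k)|
   \prod_{l\ge2}\|w(A_l)\| \,\le\, b^{|A|} .
\]
Our assumption implies this condition. Multiplying by $\|w(A)\|$ and summing
over $A\ni i$ gives (1).

For (2), let $T_d(A)$ be the sum of $\prod_{B\ne A}y(B)$ over the connected
subcollections that contain $A$ and lie within graph distance $d$ of it. Then,
$T_0(A)=1$. Decomposing along a breadth-first spanning tree, we find
inductively that
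\[
   T_{d+1}(A) \,\le \prod_{B\cap A\ne\varnothing}\bigl(1+y(B)\,T_d(B)\bigr)
   \,\le\, \exp\bigl(|A|\,[y]_b\bigr) \,\le\, b^{|A|} .
\]
Now let $d\to\infty$, multiply by $y(A)$, and sum over $A\ni i$.
\end{proof}

\end{document}
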